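\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{No equation for half iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no smooth solution of $f(f(x))=e^x$ satisfies an algebraic differential equation, and neither does any local analytic half iterate of $e^z$, $\sin z$ or $\cos z$. In general, a transcendental entire function with a differentially algebraic $k$-th iterative root is itself differentially algebraic, of order at least $k$. We also prove that the $n$-th iterate of a transcendental entire function satisfies no algebraic differential equation of order less than $n$. This strengthens Bergweiler's solution (1995) of a problem of Rubel. Both bounds are sharp.
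\end{abstract}

\maketitle

\section{Why half iterates?}

The problem of iterating a function a fractional number of times goes back to Schr\"oder \cite{Sch}. Its best known instance is $f(f(x))=e^x$, for which Kneser \cite{Kne} found a real analytic solution. Such functions later appeared as rates of growth in complexity theory \cite{MVW}, and the question of whether one can be written in closed form keeps coming up \cite{Aar,NR}. A generous reading of ``closed form'' is \emph{differentially algebraic}: the function satisfies
\[
P(z,f,f',\ldots,f^{(s)})=0
\]
for a nonzero polynomial $P$ over $\CC$. This class contains the elementary, Pfaffian, hypergeometric, elliptic, modular and Painlev\'e functions, and it is closed under integration, composition and inversion. Two methods have been used to show that functions arising in iteration lie outside it:
\begin{itemize}
\item \emph{Growth.} Rosenlicht \cite{Ros} attaches an integer level of exponential growth to each differentially algebraic germ which lies in a Hardy field and tends to infinity. A half iterate of $e^x$ would have level $1/2$. This disposes of the solutions lying in Hardy fields (on which see \cite{Bos}), but not of the others, nor of the half iterates of $\sin z$.\footnote{Outside Hardy fields growth gives no information, since analytic solutions of algebraic differential equations approximate any continuous function on $\mathbb R$ \cite{BP}.}
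\item \emph{Linearization.} The solutions of the equations of Schr\"oder, Abel and Julia are differentially transcendental outside a short list of cases \cite{Rit,BB,Ber,AB}. These functions describe all fractional iterates at once, and their transcendence does not pass to an individual one. After all, $e^z$ is a half iterate of $e^{e^z}$.
\end{itemize}

We will argue by divisibility instead. Write $f^n$ for the $n$-th iterate of $f$, and $\ord f$ for the least order of an algebraic differential equation satisfied by $f$. We show that when $\ord f$ is finite,
\[
\ord f^n=\rho(f)\,n+O(1)\quad\text{for an \emph{integer} }\rho(f)\geq 0.
\]
The exponential has $\rho=1$, so it has no differentially algebraic half iterate. The exponential will be our model case, and we treat it separately first, since there we can allow functions which are merely smooth.

For other entire functions we have to show that $\rho$ is not zero. Rubel asked whether all the iterates of a transcendental entire function can satisfy a single equation, and Bergweiler \cite{Ber} showed that they cannot. We use his theorem together with its counterpart for polynomials, which comes from \cite{Rit} and \cite[Theorem 6.1]{BR}. Both are reviewed in the introduction of \cite{AB}.

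\begin{thm}\label{coherent}
Let $g$ be an entire function which is not a polynomial of degree at most one. If all iterates of $g$ satisfy one algebraic differential equation, then $g$ is a polynomial, and is affinely conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial.
\end{thm}

\begin{rem}
This theorem allows the iterates to satisfy different equations of the same order, as the iterates of any polynomial do. For the iterated exponentials it is known that the order is unbounded \cite{Bab}. Rubel also asked whether an entire solution of an equation of order $n$ is always $O(\exp^n(|z|^\alpha))$ for some $\alpha$; see \cite{Fer}. As far as we know that question is open. A positive answer would give $\ord g^n\geq n$ whenever $g$ has positive lower order of growth.
\end{rem}

We prove $\ord g^n\geq n$ for every transcendental entire $g$ (Theorem \ref{strict}). The general result on fractional iterates, Theorem \ref{main}, follows: the denominator of a differentially algebraic fractional iterate of $g$ is at most $\ord g$. This settles the question for all rational iterates of all transcendental entire functions of differential order one. In higher order it leaves finitely many denominators, which we do not classify. Theorem \ref{poly} treats polynomials.

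Several of our tools are borrowed. The use of K\"ahler differentials as a differential module is due to Johnson \cite{Joh} and Ax \cite{Ax}. A theorem of Steinmetz \cite{Ste} separates the factors of a composite function, as it does in \cite{Ber2,AB}. The first dimension count in Section \ref{rate} is the usual one behind difference dimension polynomials \cite{Lev}. Invariant Schwarzian equations are familiar from Casale's description of the exceptional rational maps \cite{Cas}.

\section{Order}

\begin{defn}\label{root}
Let $G$ be a nonconstant entire function. A holomorphic function $f$ on a domain $W\subseteq\CC$ is a \emph{$k$-th root} of $G$ if there are holomorphic functions $f_0=z,\ f_1=f,\ \ldots,\ f_k=G$ on $W$, and a disc $V\subseteq W$ with $f(V)\subseteq W$, such that $f_j\circ f=f_{j+1}$ on $V$ for $0\leq j<k$.
\end{defn}

For $k=2$ we speak of a \emph{half iterate}, and the definition just says that $f(f(z))=G(z)$ on some disc. For any $k$, it covers the solutions of $f^k=G$ among holomorphic self-maps of domains, real analytic self-maps of intervals, and germs at a fixed point.

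Let $F\supseteq\CC$ be a field with a $\CC$-linear derivation $\partial\colon a\mapsto a'$.

\begin{defn}
For $u,v\in F$ with $u',v'\neq0$, put $v_0=v$ and $v_{i+1}=v_i'/u'$. Let $\CC\langle u;v\rangle=\CC(u,v_0,v_1,\ldots)$, and let $\ord(v\mid u)$ be the transcendence degree of this field over $\CC(u)$.
\end{defn}

Thus $\ord(v\mid u)$ is the least order of an equation satisfied by $v$ as a function of $u$, or $\infty$ if there is none. In particular $\ord f=\ord(f\mid z)$.

Let $\Omega$ be the $F$-vector space of K\"ahler differentials of $F$ over $\CC$. Elements of $F$ are algebraically independent over $\CC$ exactly when their differentials are linearly independent. The rule
\[
\partial(a\,db)=a'\,db+a\,d(b')
\]
makes $\Omega$ a left module over the ring $D=F[\partial]$ of linear differential operators. The linear form $\iota(a\,db)=ab'$ commutes with $\partial$, so $N=\ker\iota$ is a submodule. All dimensions below are taken over $F$. If $D\omega$ has finite dimension $m$, then the left ideal $\Ann\omega\subseteq D$ is generated by a monic operator of order $m$.

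For $u'\neq 0$ put $\theta(u)=du/u'$. Differences of these forms lie in $N$.

\begin{lem}\label{dim}
The module $D(\theta(v)-\theta(u))$ lies in the span of the differentials of $\CC\langle u;v\rangle$, and has dimension $\ord(v\mid u)$. In particular,
\[
\ord(w\mid u)\leq\ord(w\mid v)+\ord(v\mid u).
\]
\end{lem}

\begin{proof}
Put $\omega_i=dv_i-v_{i+1}\,du$. Then $\theta(v)-\theta(u)=\omega_0/v'$, and
\[
\partial\omega_i=d(u'v_{i+1})-u'v_{i+2}\,du-v_{i+1}\,d(u')=u'\omega_{i+1}.
\]
So the module is the span of the $\omega_i$. Adding $du\notin N$ gives the span of the differentials of $\CC\langle u;v\rangle$, which has dimension $\ord(v\mid u)+1$.
\end{proof}

\begin{defn}
A \emph{shift} of $F$ with \emph{multiplier} $\lambda\in F^\times$ is a field endomorphism $\sigma$ which fixes $\CC$ and satisfies $(\sigma a)'=\lambda\,\sigma(a')$ for all $a\in F$.
\end{defn}

A root $f$ as in Definition \ref{root} gives a shift. Put $f_{j+k}=G\circ f_j$ for $j\geq0$, so that $f_j\circ f=f_{j+1}$ on $V$ for all $j$. No $f_j$ is constant, since otherwise all later ones would be, and $f_{kn}=G^n$ is not. Let $F$ be the field of meromorphic functions on $W$ generated over $\CC$ by the $f_j$ and their derivatives. Composition with $f$ takes $f_j^{(i)}$ to the restriction to $V$ of $((1/f')\partial)^if_{j+1}$. It therefore defines a shift $\sigma$ of $F$ with multiplier $f'$, and $\sigma^jz=f_j$.

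We need three properties of an arbitrary shift $\sigma$. First, $\sigma$ maps $\CC\langle u;v\rangle$ isomorphically onto $\CC\langle\sigma u;\sigma v\rangle$, so
\begin{equation}\label{inv}
\ord(\sigma v\mid\sigma u)=\ord(v\mid u).
\end{equation}

Second, $\sigma$ acts on $\Omega$ by $a\,db\mapsto\sigma a\,d(\sigma b)$, and the definitions give
\[
\iota\sigma\omega=\lambda\,\sigma\iota\omega,\qquad \partial\sigma\omega=\lambda\,\sigma\partial\omega+\sigma(\iota\omega)\,d\lambda .
\]
Put $\tau=\lambda^{-1}\sigma$ on $\Omega$. Then $\tau N\subseteq N$, and for $\omega\in N$ and $L=\sum a_i\partial^i$,
\begin{equation}\label{tau}
\tau\theta(u)=\theta(\sigma u),\qquad \tau(L\omega)=L^\sigma\tau\omega,\qquad L^\sigma:=\lambda^{-1}\sum\sigma(a_i)(\lambda^{-1}\partial)^i\,\lambda .
\end{equation}
The operator $L^\sigma$ has the same order as $L$. If $\sigma$ is onto, then $\tau$ is a semilinear bijection of $N$ and $\tau(D\omega)=D\tau\omega$.

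Third, we can make $\sigma$ onto by enlarging $F$. Take the direct limit of $F\xrightarrow{\sigma}F\xrightarrow{\sigma}\cdots$, where the $n$-th copy ($n\geq 0$) carries the derivation $\lambda_n^{-1}\partial$, with $\lambda_n=\lambda\,\sigma(\lambda)\cdots\sigma^{n-1}(\lambda)$. The transition maps commute with these derivations, and $\sigma$ induces a bijective shift of the limit, with the same multiplier. Orders are unchanged.

\section{No equation}

\subsection{Half-exponentials aren't differentially algebraic}

The real exponential can be handled directly with Ax's theorem \cite{Ax}. It says that if holomorphic functions $u_1,\ldots,u_p$ on a domain in $\CC$ are linearly independent over $\mathbb Q$ modulo constants, then the $u_i$ and $e^{u_i}$ generate a field of transcendence degree at least $p+1$ over $\CC$.

\begin{thm}\label{smooth}
Let $f$ be a $C^\infty$ function on a half line $(a,\infty)$ such that
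\[
f'>0,\qquad x<f(x)<e^x,\qquad f(e^x)=e^{f(x)}.
\]
Then $f$ satisfies no algebraic differential equation. In particular, no $C^\infty$ self-map of $\mathbb R$ or of $(a,\infty)$ with $f(f(x))=e^x$ satisfies one.
\end{thm}

\begin{proof}
A solution of $f(f(x))=e^x$ commutes with $\exp$ and has neither fixed points nor critical points. Since $f(f(x))>x$, it satisfies $f(x)>x$, and hence also $f'>0$ and $f(x)<e^x$. So it suffices to prove the first assertion.

Suppose that $f$ satisfies an equation of order $s$. Among the real equations which $f$ satisfies on some interval, take one of least order, and then of least degree in the highest derivative. Its partial derivative with respect to the highest derivative is nonzero at some point of that interval. By the implicit function theorem and Cauchy's theorem, $f$ is analytic on an interval $I$ around that point. Shrink $I$ so that $I$, $f(I)$ and $\exp(I)$ are disjoint, and let $F$ be the field of meromorphic functions on a small complex neighborhood of $I$.

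Put $x_n=\exp^n(x)$, $y_n=\exp^n(f(x))$ and $\varepsilon_n=\theta(y_n)-\theta(x_n)$. As $y_n=f(x_n)$ on $I$, Lemma \ref{dim} gives $\dim D\varepsilon_n\leq s$ for all $n$. Let $p=2s+2$, and list $x_0,y_0,\ldots,x_s,y_s$ as $v_1,\ldots,v_p$. These are increasing functions on $I$ with disjoint images. Put $u_i=\exp^m(v_i)$.

We claim that for large $m$ the functions $u_i'$ are linearly independent over $\CC$, and so are the functions $1/u_i'$. Fix distinct points $t_1,\ldots,t_p\in I$. As $m\to\infty$,
\[
\log u_i'(t_j)=\log v_i'(t_j)+\sum_{n<m}\exp^n(v_i(t_j))\sim\exp^{m-1}(v_i(t_j)).
\]
The $p^2$ numbers $v_i(t_j)$ are distinct, and $\exp^m(c)/\exp^m(b)\to\infty$ whenever $b<c$. So the ratio of any two of the $p!$ products in the expansion of $\det(u_i'(t_j))$ tends to $0$ or $\infty$. One product therefore dominates, and the determinant is nonzero for large $m$. The same applies to $\det(1/u_i'(t_j))$. This proves the claim. Fix such an $m$.

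Let $\omega_i=e^{-u_i}d(e^{u_i})-du_i$. Then $\partial\omega_i=0$ and $\theta(e^{u_i})-\theta(u_i)=\omega_i/u_i'$, so
\[
\eta:=\varepsilon_{m+s+1}-\varepsilon_m=\sum_{i=1}^p\frac{(-1)^i}{u_i'}\,\omega_i .
\]
The Wronskian of the $1/u_i'$ is nonzero, so each $\omega_i$ is a linear combination of $\eta,\partial\eta,\ldots,\partial^{p-1}\eta$. Hence the $\omega_i$ span a space of dimension at most $\dim D\eta\leq2s$. Since $e^{u_i}=u_{i+2}$ for $i\leq p-2$, the differentials of all the $u_i$ and $e^{u_i}$ lie in the span of $du_1$, $du_2$ and the $\omega_i$. So these functions generate a field of transcendence degree at most $2s+2=p$. As the $u_i'$ are linearly independent, this contradicts Ax's theorem.
\end{proof}

This proof used the real growth of the exponential, and the fact that the forms $\omega_i$ can be written down. We now do without both.

\subsection{Order grows at an integer rate}\label{rate}

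\begin{thm}\label{integer}
Let $\sigma$ be a shift of $F$, and let $u\in F$ satisfy $u'\neq0$ and $\ord(\sigma u\mid u)<\infty$. There is an integer $\rho\geq0$ such that
\[
\ord(\sigma^nu\mid u)=\rho n+O(1)\qquad(n\to\infty).
\]
\end{thm}

\begin{proof}
We may assume that $\sigma$ is onto. For $j\in\mathbb Z$ put $\theta_j=\theta(\sigma^ju)$ and $e_j=\theta_j-\theta_{j-1}$. For $-\infty\leq a\leq b\leq\infty$ put
\[
N_{a,b}=\sum_{a<j\leq b}De_j .
\]
By \eqref{tau}, the bijection $\tau$ raises all indices by one and preserves dimensions.

We first show that the past and the future have a finite-dimensional intersection. By Lemma \ref{dim}, $\delta(n)=\dim N_{0,n}$ is finite. The spaces $N_{0,n}$ and $N_{1,n+1}$ have sum $N_{0,n+1}$ and both contain $N_{1,n}$, so $\delta(n+1)+\delta(n-1)\leq2\delta(n)$. The increments of $\delta$ are thus nonincreasing nonnegative integers, and $\delta(n)=\kappa n+c$ for large $n$, with constants $\kappa$ and $c$. For such $n$,
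\[
\dim(N_{-n,0}\cap N_{0,n})=2\delta(n)-\delta(2n)=c .
\]
For integers $a\leq b$ put $B_{a,b}=N_{-\infty,a}\cap N_{b,\infty}$. We have shown that $\dim B_{a,a}=c$. The dimension of $B_{a,b}$ is a nonincreasing function of $b-a$, so it is eventually constant. As $B_{0,n}\subseteq B_{1,n}$, it follows that
\begin{equation}\label{stable}
B_{0,n}=B_{1,n}\quad\text{for large }n.
\end{equation}

Next we compute modulo the past and the future. Put
\[
Z_{a,b}=N_{-\infty,a}+N_{b,\infty},\qquad I_{a,b}=\{L\in D: L(\theta_b-\theta_a)\in Z_{a,b}\}.
\]
The codimension of $I_{a,b}$ in $D$ is the dimension of the image of $D(\theta_b-\theta_a)$ in $N/Z_{a,b}$. It depends only on $b-a$, and we call it $m(b-a)$.

Suppose that $p\in N_{-\infty,0}$ and $q\in N_{n,\infty}$ have their sum in $N_{0,n}$. Then $p\in B_{0,0}$ and $q\in B_{n,n}$. So $\dim(N_{0,n}\cap Z_{0,n})\leq2c$. Since $D(\theta_n-\theta_0)\subseteq N_{0,n}$, Lemma \ref{dim} gives
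\begin{equation}\label{close}
m(n)\leq\ord(\sigma^nu\mid u)\leq m(n)+2c .
\end{equation}

If $a\leq\tilde a\leq\tilde b\leq b$, then $\theta_b-\theta_a\equiv\theta_{\tilde b}-\theta_{\tilde a}$ modulo the submodule $Z_{\tilde a,\tilde b}$, which contains $Z_{a,b}$. Hence $I_{a,b}\subseteq I_{\tilde a,\tilde b}$, and $m$ is nondecreasing. We claim that
\[
I_{0,n+1}=I_{0,n}\cap I_{1,n+1}\quad\text{for large }n.
\]
Let $L$ belong to the right side. Then $\xi=L(\theta_{n+1}-\theta_0)$ lies in both $Z_{0,n}$ and $Z_{1,n+1}$. Write $\xi=p+q=\tilde p+\tilde q$ with
\[
p\in N_{-\infty,0},\quad q\in N_{n,\infty},\quad\tilde p\in N_{-\infty,1},\quad\tilde q\in N_{n+1,\infty}.
\]
The element $\tilde p-p=q-\tilde q$ lies in $B_{1,n}$, and so in $N_{-\infty,0}$ by \eqref{stable}. Thus $\tilde p\in N_{-\infty,0}$ and $\xi\in Z_{0,n+1}$, which proves the claim.

Since $I_{0,n}+I_{1,n+1}\subseteq I_{1,n}$, the claim gives $m(n+1)\leq2m(n)-m(n-1)$ for large $n$. So the increments of $m$ are eventually equal to one integer $\rho\geq0$, and \eqref{close} finishes the proof.
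\end{proof}

For a differentially algebraic root $f$, we write $\rho(f)$ for the integer obtained from its shift with $u=z$. A nonconstant entire function $g$ is a first root of itself, so $\rho(g)=\lim(\ord g^n)/n$ when $g$ is differentially algebraic.

\subsection{The rate can't be zero for a transcendental entire function}

If the order of the iterates ever stalls, we will find a linear operator which is invariant under the shift. The next lemma turns such an operator into a Schwarzian equation. For operators of order at least two it is the classical transformation law of the first semi-invariant \cite{Wil}.

\begin{lem}\label{schwarz}
Let $\sigma$ be a shift with multiplier $\lambda$, and put $\mu=\lambda'/\lambda$. Suppose that $A\in D$ is monic of order $m\geq1$ and that $A^\sigma\in F^\times A$. Then some $R\in F$ satisfies
\[
R=\lambda^2\sigma(R)+\mu'-\tfrac12\mu^2 .
\]
\end{lem}

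\begin{proof}
Write $A=\partial^m+a_1\partial^{m-1}+\cdots+a_m$ and $a_0=1$. By \eqref{tau}, the monic multiple of $A^\sigma$ is $\lambda^{-1}B\lambda$, where $B=\lambda^m\sum_i\sigma(a_i)(\lambda^{-1}\partial)^{m-i}$. So $A=\lambda^{-1}B\lambda$.

If $m=1$, this says that $a_1=\lambda\sigma(a_1)+\mu$, and $R=a_1'-\frac12a_1^2$ works. If $m\geq2$, put
\[
J(A)=a_2-\frac{m-1}{2}\,a_1'-\frac{m-1}{2m}\,a_1^2 .
\]
Conjugating by $\lambda$ replaces $\partial$ with $\partial+\mu$, which does not change $J$. Thus $J(A)=J(B)$. From the identity $\lambda^j(\lambda^{-1}\partial)^j=(\partial-(j-1)\mu)\cdots(\partial-\mu)\partial$, the coefficients of $\partial^{m-1}$ and $\partial^{m-2}$ in $B$ are
\begin{align*}
b_1&=\lambda\sigma(a_1)-\tbinom m2\mu,\\
b_2&=\lambda^2\sigma(a_2)-\tbinom{m-1}2\mu\lambda\sigma(a_1)+\tfrac{3m-1}4\tbinom m3\mu^2-\tbinom m3\mu'.
\end{align*}
Substituting gives
\[
J(B)=\lambda^2\sigma(J(A))+\frac{m(m^2-1)}{12}\left(\mu'-\tfrac12\mu^2\right).
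\]
So $R=12J(A)/(m(m^2-1))$ works.
\end{proof}

When $\lambda=g'$, the term $\mu'-\frac12\mu^2$ is the Schwarzian derivative $S(g)$. Recall its chain rule, $S(g\circ G)=(G')^2\,S(g)\circ G+S(G)$.

We also need the following result of Steinmetz \cite[Satz 1]{Ste}, in the form quoted in \cite[Section 2.3]{AB}. Here $T$ is the Nevanlinna characteristic.

\begin{fact}\label{steinmetz}
Let $G$ be a nonconstant entire function, and let $\Phi_j,h_j$ $(0\leq j\leq m)$ be nonzero meromorphic functions on $\CC$ with $\sum\Phi_j(G)h_j=0$. Suppose that $\sum T(r,h_j)=O(T(r,G))$ as $r\to\infty$ outside a set of finite measure. Then $\sum P_j(G)h_j=0$ for some polynomials $P_j$, not all zero.
\end{fact}

\begin{thm}\label{strict}
Let $g$ be a transcendental entire function. If some iterate of $g$ is differentially algebraic, then they all are, and
\[
1\leq\ord g<\ord g^2<\ord g^3<\cdots .
\]
In particular $\ord g^n\geq n$ for all $n$, and $1\leq\rho(g)\leq\ord g$.
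\end{thm}

\begin{proof}
Let $K_n$ be the field generated over $\CC(z)$ by $g,\ldots,g^n$ and their derivatives, and let $F=\bigcup K_n$. Composition with $g$ is a shift $\sigma$ of $F$. Let $M_n$ be the field of all functions $\Phi\circ g^n$ with $\Phi$ meromorphic on $\CC$.

For $j<n$ we have $T(r,g^j)=o(T(r,g^n))$ \cite{Clu}. By the lemma on the logarithmic derivative \cite{Hay}, every $h\in K_n$ therefore has $T(r,h)=O(T(r,g^n))$ outside a set of finite measure. By Fact \ref{steinmetz}, elements of $K_n$ which are linearly dependent over $M_n$ are already dependent over $\CC(g^n)$. That is,
\begin{equation}\label{disjoint}
K_n\text{ and }M_n\text{ are linearly disjoint over }\CC(g^n).
\end{equation}

Put $\theta_j=\theta(g^j)$ and $e_j=\theta_j-\theta_{j-1}$. By Lemma \ref{dim}, the module $De_1+\cdots+De_n$ lies in the span of the differentials of $K_n$, and $De_{n+1}$ lies in the span of the differentials of $\CC\langle g^n;g^{n+1}\rangle\subseteq M_n$. By \eqref{disjoint} these two fields are algebraically independent over $\CC(g^n)$. So the two spans meet in $F\,d(g^n)$, which meets $N$ trivially. The sum of the modules $De_j$ is therefore direct, and
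\begin{equation}\label{ann}
\Ann(\theta_n-\theta_0)=\Ann e_1\cap\cdots\cap\Ann e_n .
\end{equation}
The left side has codimension $\ord g^n$, so this order is nondecreasing in $n$. Also $\ord g^n\leq n\ord g$, by Lemma \ref{dim} and \eqref{inv}. Hence the orders are all finite if one of them is. They are positive because $g$ is transcendental.

Suppose that $\ord g^n=\ord g^{n+1}=m<\infty$, and let $A$ be the monic generator of $\Ann(\theta_n-\theta_0)$. By \eqref{ann}, $A$ also generates $\Ann(\theta_{n+1}-\theta_0)$. So it kills each of $e_1,\ldots,e_{n+1}$, and hence kills $\theta_{n+1}-\theta_1$. By \eqref{tau}, $A^\sigma$ kills $\theta_{n+1}-\theta_1$ too. The annihilator of this form has codimension $m$ by \eqref{inv}, and both operators have order $m$. Thus $A^\sigma\in F^\times A$.

Lemma \ref{schwarz} and the chain rule now give $R\in F$ such that
\begin{equation}\label{iter}
R=(G')^2\,R\circ G+S(G)\quad\text{for every iterate $G$ of $g$.}
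\end{equation}
Choose $q\geq 1$ with $R\in K_q$, and take $G=g^q$. Then \eqref{iter} shows that $R\circ g^q$ lies in $K_q\cap M_q$, which is $\CC(g^q)$ by \eqref{disjoint}. So $R$ is a rational function. But then \eqref{iter} is a single algebraic differential equation satisfied by all iterates of $g$, contrary to Theorem \ref{coherent}.
\end{proof}

\subsection{The general case}

\begin{thm}\label{main}
Let $g$ be a transcendental entire function, let $k$ and $l$ be coprime positive integers, and let $f$ be a $k$-th root of $g^l$. If $f$ is differentially algebraic, then so is $g$, and $k$ divides the positive integer $\rho(g)$. In particular $k\leq\ord g$.
\end{thm}

\begin{proof}
Let $\sigma$ be the shift attached to $f$, so that $\sigma^{kn}z=g^{ln}$. By Theorem \ref{integer},
\[
\ord g^{ln}=kn\,\rho(f)+O(1).
\]
So $g$ is differentially algebraic by Theorem \ref{strict}, and $l\rho(g)=k\rho(f)$. As $\rho(f)$ is an integer, $k$ divides $\rho(g)$. Finally, $1\leq\rho(g)\leq\ord g$ by Theorem \ref{strict}.
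\end{proof}

\begin{cor}\label{first}
Let $g$ be a transcendental entire function which satisfies a first order algebraic differential equation, or which is differentially transcendental. For coprime $k\geq2$ and $l\geq1$, no $k$-th root of $g^l$ is differentially algebraic. This applies to $e^{cz}$ $(c\neq0)$, $e^z-1$, $ze^z$, $\sin z$, $\cos z$ and $1/\Gamma(z)$.
\end{cor}

Both theorems are sharp. Theorem \ref{strict} and Lemma \ref{dim} give $\ord\exp^k=k$, and $\exp$ is a differentially algebraic $k$-th root of $\exp^k$.

\begin{rem}
The corollary does not extend to irrational times. Let $g(x)=x+\alpha+\frac12\sin x$, with $\alpha$ chosen so that the induced map of $\mathbb R/2\pi\mathbb Z$ has rotation number $\gamma=(\sqrt5-1)/2$. By Herman's theorem \cite{Her}, this map is analytically conjugate to a rotation. So $g$ is the time one map of an analytic flow on $\mathbb R$ whose time $1/\gamma$ map is $x+2\pi$.
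\end{rem}

\subsection{Polynomials}

A polynomial has $\rho=0$, so divisibility says nothing about its roots. Lemma \ref{schwarz} still applies.

\begin{thm}\label{poly}
Let $g$ be a polynomial of degree $d\geq2$ which is not affinely conjugate to $z^d$ or $\pm T_d$. If a $k$-th root $f$ of $g$ is differentially algebraic, then $f$ is algebraic and $d$ is the $k$-th power of an integer.
\end{thm}

\begin{proof}
Let $F$ and $\sigma$ be attached to $f$. As a differential field, $F$ is generated over $\CC(z)$ by $f_1,\ldots,f_{k-1}$, so it has finite transcendence degree by Lemma \ref{dim} and \eqref{inv}. The map $\sigma^k$ is a shift with multiplier $g'$. Let $e=\theta(f)-\theta(z)$. Since $g$ is a polynomial, $\theta(g(u))=\theta(u)$ whenever $u'\neq0$, and so
\[
\theta(\sigma^kf)-\theta(\sigma^kz)=e .
\]

Suppose that $f$ is transcendental. Then the monic generator $A$ of $\Ann e$ has positive order. By \eqref{tau}, $A^{\sigma^k}$ also kills $e$, so it lies in $F^\times A$. Lemma \ref{schwarz} and the chain rule give $R\in F$ with
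\[
\sigma^{kn}(R)=\frac{R-S(G)}{(G')^2}\quad\text{for }G=g^n,\ n\geq1 .
\]
Choose a nonzero polynomial $Q$ over $\CC$ with $Q(R,R',\ldots,R^{(t)})=0$. For a differential indeterminate $Y$, put
\[
U_0=\frac{R-S(Y)}{(Y')^2},\qquad U_{i+1}=\frac{U_i'}{Y'} .
\]
Applying $\sigma^{kn}$ to the equation for $R$ shows that $Q(U_0,\ldots,U_t)$ vanishes at $Y=g^n$. This expression is nonzero, because $U_i$ has order exactly $i+3$ in $Y$. After multiplying by a power of $Y'$, we have a nonzero differential polynomial over $F$ which vanishes at every iterate of $g$. The iterates lie in $\CC(z)$, so expanding the coefficients in a basis of $F$ over $\CC(z)$ gives such a polynomial over $\CC(z)$. This contradicts Theorem \ref{coherent}.

So $f$ is algebraic. Then so is each $f_j$, and $F$ is a finite extension of $\CC(z)$. Since $\sigma^k$ maps the extension $F/\CC(z)$ isomorphically onto $\sigma^kF/\CC(g)$,
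\[
d\,[F:\CC(z)]=[F:\CC(g)]=[F:\sigma^kF]\,[F:\CC(z)].
\]
Hence $d=[F:\sigma^kF]=[F:\sigma F]^k$.
\end{proof}

For example, $z^2+c$ has a differentially algebraic half iterate exactly when $c=0$ or $c=-2$. In those cases one can take $z^{\sqrt2}$ and $2\cosh(\sqrt2\operatorname{arcosh}(z/2))$ respectively, on $(2,\infty)$.

\subsection{Beyond order one}

When $\ord g\geq2$, Theorem \ref{main} restricts the denominators of the differentially algebraic fractional iterates but does not say which of them occur. For the Airy function and the error function it excludes all $k$-th roots with $k\geq3$, and we have not decided the case $k=2$.

\begin{problem}
Describe the differentially algebraic roots of a transcendental entire function. Must the graph of such a root be parametrized by $(\pi,\pi\circ h)$, with $h$ a holomorphic self-map of $\CC$ or $\CC^\times$ and $\pi$ holomorphic on the same domain?
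\end{problem}

The direct sum decomposition in the proof of Theorem \ref{strict} holds for any composite of transcendental entire functions. Only the construction of the invariant operator used that the factors are equal.

\begin{question}
If $g_1,\ldots,g_n$ are transcendental entire functions, is $\ord(g_n\circ\cdots\circ g_1)\geq n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aar} S. Aaronson. ``Closed-form'' functions with half-exponential growth. MathOverflow question 45477, 2010.

\bibitem{AB} M. Aschenbrenner and W. Bergweiler. Julia's equation and differential transcendence. \emph{Illinois J. Math.}, 59:277--294, 2015. arXiv:1307.6381.

\bibitem{Ax} J. Ax. On Schanuel's conjectures. \emph{Ann. of Math.}, 93:252--268, 1971.

\bibitem{Bab} A. Babakhanian. Exponentials in differentially algebraic extension fields. \emph{Duke Math. J.}, 40:455--458, 1973.

\bibitem{BB} P.-G. Becker and W. Bergweiler. Hypertranscendency of conjugacies in complex dynamics. \emph{Math. Ann.}, 301:463--468, 1995.

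\bibitem{Ber} W. Bergweiler. Solution of a problem of Rubel concerning iteration and algebraic differential equations. \emph{Indiana Univ. Math. J.}, 44:257--268, 1995.

\bibitem{Ber2} W. Bergweiler. Permutable entire functions satisfying algebraic differential equations. arXiv:math/0511117, 2005.

\bibitem{Bos} M. Boshernitzan. Hardy fields and existence of transexponential functions. \emph{Aequationes Math.}, 30:258--280, 1986.

\bibitem{BR} M. Boshernitzan and L. A. Rubel. Coherent families of polynomials. \emph{Analysis}, 6:339--389, 1986.

\bibitem{BP} O. Bournez and A. Pouly. A universal ordinary differential equation. \emph{Log. Methods Comput. Sci.}, 16(1), 2020.

\bibitem{Cas} G. Casale. Enveloppe galoisienne d'une application rationnelle de $\mathbb P^1$. \emph{Publ. Mat.}, 50:191--202, 2006.

\bibitem{Clu} J. Clunie. The composition of entire and meromorphic functions. In \emph{Mathematical Essays Dedicated to A. J. Macintyre}, pages 75--92. Ohio University Press, 1970.

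\bibitem{Fer} G. Fernandes. A survey on the hypertranscendence of the solutions of the Schr\"oder's, B\"ottcher's and Abel's equations. arXiv:2102.12168, 2021.

\bibitem{Hay} W. K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, 1964.

\bibitem{Her} M. Herman. Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations. \emph{Publ. Math. IH\'ES}, 49:5--233, 1979.

\bibitem{Joh} J. Johnson. K\"ahler differentials and differential algebra. \emph{Ann. of Math.}, 89:92--98, 1969.

\bibitem{Kne} H. Kneser. Reelle analytische L\"osungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen. \emph{J. Reine Angew. Math.}, 187:56--67, 1950.

\bibitem{Lev} A. Levin. \emph{Difference Algebra}. Springer, 2008.

\bibitem{MVW} P. B. Miltersen, N. V. Vinodchandran, and O. Watanabe. Super-polynomial versus half-exponential circuit size in the exponential hierarchy. In \emph{COCOON 1999}, Lecture Notes in Computer Science 1627, pages 210--220. Springer, 1999.

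\bibitem{NR} S. Nesargi and G. Roudenko. Analytical and numerical approaches for finding functional iterates and roots. arXiv:2509.24049, 2025.

\bibitem{Rit} J. F. Ritt. Transcendental transcendency of certain functions of Poincar\'e. \emph{Math. Ann.}, 95:671--682, 1926.

\bibitem{Ros} M. Rosenlicht. Growth properties of functions in Hardy fields. \emph{Trans. Amer. Math. Soc.}, 299:261--272, 1987.

\bibitem{Sch} E. Schr\"oder. Ueber iterirte Functionen. \emph{Math. Ann.}, 3:296--322, 1871.

\bibitem{Ste} N. Steinmetz. \"Uber die faktorisierbaren L\"osungen gew\"ohnlicher Differentialgleichungen. \emph{Math. Z.}, 170:169--180, 1980.

\bibitem{Wil} E. J. Wilczynski. \emph{Projective Differential Geometry of Curves and Ruled Surfaces}. Teubner, 1906.

\end{thebibliography}

\end{document}
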